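\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Filtered algebras and the Maurer--Cartan equation]
{Almost polynomial filtered algebras and the Maurer--Cartan equation}
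\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact K\"ahler manifold and $\cG$ a holomorphic vector
bundle on it. A theorem of Tortella classifies the sheaves of filtered
algebras with associated graded $\Sym^\bullet_{\cO_X}\cG$ by a Lie
algebroid structure $\cL$ on $\cG$ and a class in $F^1H^2(\cL,\C)$.

We give a short proof which assumes no form of the
Poincar\'e--Birkhoff--Witt theorem. The exponential of one inner
derivation yields an action of the twisted enveloping algebra on formal
power series, and the ordered monomials are independent because, to
leading order, they act as partial derivatives.
\end{abstract}

\maketitle

\section{Introduction}

Simpson \cite{Si} treats the moduli of flat connections and of Higgs
bundles at once, by viewing both as modules over a sheaf of filtered
algebras $\Lambda$. In these examples $\Lambda$ is almost polynomial,
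meaning that $\Gr\Lambda$ is a symmetric algebra.

Over a point, Sridharan \cite{Sr} showed that such an algebra is
determined by a Lie bracket on $\Gr_1\Lambda$ and a
Chevalley--Eilenberg class of degree two. Beilinson and Bernstein
\cite{BB} gave the corresponding description of twisted differential
operators. The general result is the main theorem of \cite{To}:

\begin{theorem}[Tortella]\label{thm:main}
For a locally free coherent sheaf $\cG$ on a compact K\"ahler manifold
$X$, the following two sets are in natural bijection:
\begin{itemize}
\item the pairs $(\Lambda,\Xi)$, taken up to isomorphism, formed by a
sheaf of filtered algebras that satisfies Simpson's axioms and a graded
algebra isomorphism $\Xi:\Gr\Lambda\to\Sym^\bullet_{\cO_X}\cG$;
\item the pairs $(\cL,\Sigma)$ formed by a holomorphic Lie algebroid
structure on $\cG$ and a class $\Sigma\in F^1H^2(\cL,\C)$.
\end{itemize}
\end{theorem}

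The difficulty lies in the existence of $\Lambda$. One can write down
generators and relations, and the shape of the relations gives a
surjection $\Sym^\bullet\cG\to\Gr\Lambda$. Its injectivity, for which
no separate argument is given in \cite[\S4.3]{To}, is a twisted
Poincar\'e--Birkhoff--Witt (PBW) theorem. The standard source for this
is Rinehart's theorem \cite[Theorem 3.1]{Ri}, proved by building a
module inductively on ordered monomials; the twisted algebra is then a
central quotient of Rinehart's algebra, as in \cite[\S2.2]{La}. For
smooth Lie algebroids there is also a geometric proof of PBW
\cite{NWX}, which requires an integrating local groupoid.

Our purpose is to prove Theorem \ref{thm:main}, including this step, in
a simpler way. From a local frame $e_1,\dots,e_n$ and formal variables
$y_1,\dots,y_n$ we form
\[
\exp\Bigl(-\ad\sum_j y_je_j\Bigr)\frac{\partial}{\partial y_i}
=\frac{\partial}{\partial y_i}+\theta_i .
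\]
These elements commute because the partial derivatives do, and the
$\theta_i$ are again a frame. Expanding in the new frame gives the
module that we need. There is no recursive construction, no case
analysis on monomials and no groupoid, and the twist requires no extra
step. The argument uses characteristic zero and finite rank, both of
which are part of Theorem \ref{thm:main}. Apart from elementary sheaf
cohomology, we quote only two classical facts, (A) and (B) of Section
\ref{sec:cohomology}.

Several ingredients are known. The passage through Lie algebroid
extensions and their \v Cech cocycles follows \cite{BB,To}, and the
global presentation of the algebra, which avoids gluing, follows
\cite{BB,La}. The series $\theta_i$ is F.~Schur's classical expression
for the Maurer--Cartan form in exponential coordinates. For Lie
algebroids this form was constructed by Yudilevich \cite{Yu}, and
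Cabrera, M\u{a}rcu\c{t} and Salazar \cite{CMS} obtain it from the flow
of an inner derivation; Lemma \ref{lem:MC} is a formal version of their
construction. For Lie algebras, the action by formal invariant vector
fields and its dual appear in \cite{Be,Pe,DMSS}, and Petracci \cite{Pe}
deduces PBW from it. Our contribution is Lemma \ref{lem:action}, which
derives the action from the Maurer--Cartan equation by a single
bilinearity check, for any anchor and any twist, with no group law and
no identities between Bernoulli numbers.

Section \ref{sec:algebroids} fixes the notation and describes
$F^1H^2(\cL,\C)$; there one exact sequence takes the place of the
spectral sequence argument of \cite{To}. Section \ref{sec:algebras}
contains the proof of Theorem \ref{thm:main} and ends with an example.

\section{Holomorphic Lie algebroids}\label{sec:algebroids}

\subsection{Definitions}

Let $X$ be a complex manifold, with tangent sheaf $\cT_X$.

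\begin{definition}
A \emph{holomorphic Lie algebroid} is a locally free coherent
$\cO_X$-module $\cL$ with a $\C$-bilinear Lie bracket and an
$\cO_X$-linear, bracket preserving map $a:\cL\to\cT_X$, the anchor,
such that $[u,fv]=f[u,v]+a(u)(f)\,v$.
\end{definition}

The sheaves $\Omega^p_\cL=\bigwedge^p\cL^*$ form a complex under the
usual differential, which in degrees $0,1,2$ reads
\begin{align*}
df(u)&=a(u)f,\\
d\eta(u,v)&=a(u)\eta(v)-a(v)\eta(u)-\eta([u,v]),\\
dQ(u,v,w)&=\sum_{\text{cyclic}}\bigl(a(u)Q(v,w)-Q([u,v],w)\bigr).
\end{align*}

\subsection{Cohomology}\label{sec:cohomology}

Let $\Omega^{\ge1}_\cL\subset\Omega^\bullet_\cL$ be the subcomplex of
forms of positive degree. As in \cite[\S3.2]{To}, the cohomology of
$\cL$ and the first step of its Hodge filtration are
\[
H^k(\cL,\C)=\bH^k(\Omega^\bullet_\cL),\qquad
F^1H^k(\cL,\C)=\im\bigl(\bH^k(\Omega^{\ge1}_\cL)\to
\bH^k(\Omega^\bullet_\cL)\bigr),
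\]
where $\bH$ is hypercohomology on $X$. We use the following facts.
\begin{itemize}
\item[(A)] (Cartan's Theorem B, \cite{GR}.) Coherent sheaves have no
higher cohomology on a Stein manifold. Since finite intersections of
Stein open sets are Stein, the \v Cech double complex of a Stein cover
computes $\bH^k(\Omega^{\ge1}_\cL)$, by Leray's theorem.
\item[(B)] (Hodge decomposition, \cite{GH}.) If $X$ is compact
K\"ahler, the natural map $H^1(X,\C)\to H^1(X,\cO_X)$ is surjective.
\end{itemize}

\begin{lemma}\label{lem:hodge}
If $X$ is compact K\"ahler, then
$\bH^2(\Omega^{\ge1}_\cL)\to F^1H^2(\cL,\C)$ is an isomorphism.
\end{lemma}

\begin{proof}
Since $\Omega^\bullet_\cL/\Omega^{\ge1}_\cL=\cO_X$, there is an exact
sequence
\[
\bH^1(\Omega^\bullet_\cL)\to H^1(X,\cO_X)\to
\bH^2(\Omega^{\ge1}_\cL)\to\bH^2(\Omega^\bullet_\cL).
\]
Constants are closed, so the inclusion $\C_X\to\cO_X$ factors through
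the complex $\Omega^\bullet_\cL$. By (B) the first arrow is surjective,
and therefore the last one is injective.
\end{proof}

\section{Sheaves of filtered algebras}\label{sec:algebras}

\subsection{The Lie algebroid of a filtered algebra}\label{sec:assoc}

Fix a complex manifold $X$ and a locally free coherent sheaf $\cG$.
Simpson's axioms, in the form used in \cite[\S4.1]{To}, ask for a sheaf
of unital associative $\C$-algebras $\Lambda$ with an increasing
exhaustive filtration such that
\begin{enumerate}
\item $\Lambda_{(0)}=\cO_X$ and
$\Lambda_{(i)}\Lambda_{(j)}\subseteq\Lambda_{(i+j)}$;
\item each $\Gr_i\Lambda$ has equal left and right $\cO_X$-module
structures and is coherent, and $\Gr\Lambda$ is isomorphic to the
symmetric algebra of $\Gr_1\Lambda$.
\end{enumerate}
By a \emph{pair} we mean such a $\Lambda$ together with an isomorphism
of sheaves of graded $\C$-algebras
$\Xi:\Gr\Lambda\to\Sym^\bullet_{\cO_X}\cG$. In degree zero $\Xi$ is the
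identity, because $f(x)$ is the only constant $c$ for which $f-c$ is
not invertible at $x$. The existence of $\Xi$ thus implies (2). An
isomorphism of pairs is an isomorphism $\psi$ of filtered algebras with
$\Xi'\circ\Gr\psi=\Xi$.

\begin{definition}
An \emph{extension} of a holomorphic Lie algebroid $\cL$ is an exact
sequence of $\cO_X$-modules
\[
0\to\cO_X\to\cE\to\cL\to0
\]
in which $\cE$ is a holomorphic Lie algebroid, the projection preserves
brackets and anchors, and the image $\one\in\cE$ of $1\in\cO_X$ is
central. Isomorphisms of extensions are required to induce the identity
on $\cO_X$ and on $\cL$.
\end{definition}

We identify $f$ with $f\one$. Then $[u,f]=a(u)f$ in $\cE$, so the
bracket determines the anchor.

Let $(\Lambda,\Xi)$ be a pair. As $\Gr\Lambda$ is commutative,
$[\Lambda_{(1)},\Lambda_{(1)}]\subseteq\Lambda_{(1)}$ and
$[\Lambda_{(1)},\cO_X]\subseteq\cO_X$. The commutator and the anchor
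$a(u)f=uf-fu$ make the left $\cO_X$-module $\Lambda_{(1)}$ a Lie
algebroid. The subsheaf $\cO_X$ is an ideal on which the anchor
vanishes. The quotient, identified with $\cG$ by $\Xi$, therefore
carries a Lie algebroid structure $\cL$, and $\Lambda_{(1)}$ is an
extension of $\cL$. Isomorphic pairs give the same structure $\cL$ and
isomorphic extensions.

\subsection{Extensions and cocycles}

\begin{proposition}\label{prop:ext}
The isomorphism classes of extensions of $\cL$ are in natural bijection
with $\bH^2(\Omega^{\ge1}_\cL)$.
\end{proposition}

\begin{proof}
Let $s:\cL\to\cE$ be an $\cO_X$-linear splitting of an extension over
some open set. By the Leibniz rule, $Q(u,v)=[su,sv]-s[u,v]$ is a
section of $\Omega^2_\cL$, and
\begin{equation}\label{eq:bracket}
[f+su,\,g+sv]=a(u)g-a(v)f+Q(u,v)+s[u,v].
\end{equation}
Conversely, for any $2$-form $Q$ this formula defines a skew bracket on
$\cO_X\oplus s\cL$ which obeys the Leibniz rule and has $\one$ central.
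The cyclic sum of $[f+su,[g+sv,h+sw]]$ equals $dQ(u,v,w)$, so we get an
extension exactly when $dQ=0$. By \eqref{eq:bracket}, replacing $s$ by
$s+\eta$, with $\eta\in\Omega^1_\cL$, replaces $Q$ by $Q+d\eta$.

Choose a Stein cover $\{U_\alpha\}$ of $X$. By (A),
$\bH^2(\Omega^{\ge1}_\cL)$ is the space of cochains of $1$-forms
$\phi_{\alpha\beta}$ and $2$-forms $Q_\alpha$ with
\begin{equation}\label{eq:cocycle}
\phi_{\alpha\beta}+\phi_{\beta\gamma}=\phi_{\alpha\gamma},\qquad
Q_\beta-Q_\alpha=d\phi_{\alpha\beta},\qquad dQ_\alpha=0,
\end{equation}
modulo the coboundaries $(\eta_\beta-\eta_\alpha,\,d\eta_\alpha)$.

An extension has splittings $s_\alpha$ over the $U_\alpha$, since
$H^1(U_\alpha,\cL^*)=0$. Their forms $Q_\alpha$ and their differences
$\phi_{\alpha\beta}=s_\beta-s_\alpha$ satisfy \eqref{eq:cocycle}, and
the possible changes of splittings add exactly the coboundaries. This
defines a class, compatibly with refinement of the cover. If two
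extensions have the same class, they have splittings
$s_\alpha,s'_\alpha$ with the same cocycle, and the maps
$f+s_\alpha u\mapsto f+s'_\alpha u$ glue to an isomorphism. Finally,
given a solution of \eqref{eq:cocycle}, the local extensions defined by
the $Q_\alpha$ glue by the rule $s_\beta=s_\alpha+\phi_{\alpha\beta}$
to an extension with that cocycle.
\end{proof}

\subsection{An action on formal power series}\label{sec:action}

Let $\cE$ be an extension of $\cL$. Fix $x\in X$, put $R=\cO_{X,x}$ and
$E=\cE_x$, and lift a basis of $\cL_x$ to obtain an $R$-basis
$\one,e_1,\dots,e_n$ of $E$. Set
\[
B=R[[y_1,\dots,y_n]],\qquad \widehat E=E[[y_1,\dots,y_n]],\qquad
\fm=(y_1,\dots,y_n)\subset B .
\]
Extend the bracket and the anchor to power series by treating the $y_i$
as constants. Then $\widehat E$ is a Lie algebra and a free $B$-module
on $\one,e_1,\dots,e_n$. Each $a(u)$ is a derivation of $B$ which kills
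the $y_i$, and the Lie algebroid identities still hold, coefficient by
coefficient. The operators $\partial_i=\partial/\partial y_i$ act as
derivations of the ring $B$ and of the Lie algebra $\widehat E$, and
$[\partial_i,a(u)]=a(\partial_iu)$.

\begin{lemma}\label{lem:MC}
There are $\theta_i\in e_i+\fm\widehat E$ satisfying the
Maurer--Cartan equation
\[
F_{ij}:=[\theta_i,\theta_j]+\partial_i\theta_j-\partial_j\theta_i=0 .
\]
\end{lemma}

\begin{proof}
Consider the semidirect product Lie algebra
$\widehat E\oplus\bigoplus_i\C\partial_i$, in which
$[\partial_i,u]=\partial_iu$ and $[\partial_i,\partial_j]=0$. Let
$Y=\sum_jy_je_j$. If $\partial_i$ is given degree $-1$, the derivation
$\ad Y$ raises the degree in $y$ by one. So $\exp(-\ad Y)$ is defined
degree by degree, and it is a Lie algebra automorphism. Since
$[\partial_i,Y]=e_i$,
\[
\exp(-\ad Y)\,\partial_i=\partial_i+\theta_i,\qquad
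\theta_i=\sum_{k\ge0}\frac{(-\ad Y)^ke_i}{(k+1)!}.
\]
Hence $F_{ij}=[\partial_i+\theta_i,\partial_j+\theta_j]
=\exp(-\ad Y)[\partial_i,\partial_j]=0$.
\end{proof}

A matrix over $B$ which is the identity modulo $\fm$ is invertible, so
$\one,\theta_1,\dots,\theta_n$ is a $B$-basis of $\widehat E$. For
$u=c\one+\sum_ib_i\theta_i$ put
\[
\xi_u=\sum_ib_i\partial_i,\qquad \rho(u)=c+a(u)+\xi_u\in\End_\C(B),
\]
where $c$ acts by multiplication. In other words, $\rho$ is the left
$B$-linear map with $\rho(\one)=\id$ and
$\rho(\theta_i)=\partial_i+a(\theta_i)$.

\begin{lemma}\label{lem:action}
The operators $\rho(u)$ have the following properties.
\begin{enumerate}
\item $[\rho(u),\rho(v)]=\rho([u,v])$ for $u,v\in E$.
\item For $k\ge1$, every $\rho(u)$ maps $\fm^k$ into $\fm^{k-1}$, and
$\rho(e_i)$ induces the same map
$\fm^k/\fm^{k+1}\to\fm^{k-1}/\fm^k$ as $\partial_i$.
\end{enumerate}
\end{lemma}

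\begin{proof}
(1) For $u,v\in\widehat E$ consider the skew expression
\[
K(u,v)=[\rho(u),\rho(v)]-\rho\bigl([u,v]+\xi_uv-\xi_vu\bigr).
\]
When $v$ is replaced by $bv$, with $b\in B$, each of its two terms is
multiplied by $b$ and acquires the same extra summand
$\bigl(a(u)b+\xi_ub\bigr)\rho(v)$. So $K$ is $B$-bilinear. Clearly
$K(\one,v)=0$, and
\[
K(\theta_i,\theta_j)
=[\partial_i+a(\theta_i),\partial_j+a(\theta_j)]-\rho(F_{ij})
=a(F_{ij})-\rho(F_{ij})=0 .
\]
Thus $K=0$. Elements $u,v\in E$ do not depend on $y$, so for them
$\xi_uv=\xi_vu=0$, which gives (1).

(2) The first assertion holds because $\rho(u)$ is a multiplication
plus a derivation. Writing $e_i=\theta_i+\sum_jy_jw_j$ with
$w_j\in\widehat E$, we get
$\rho(e_i)-\partial_i=a(\theta_i)+\sum_jy_j\rho(w_j)$, and this
operator preserves $\fm^k$.
\end{proof}

\subsection{The algebra of an extension}

Given an extension $\cE$ of $\cL$, let $\cU=\cU(\cE)$ be the quotient of
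the sheaf of tensor algebras $T^\bullet_{\C_X}\cE$ by the relations
\begin{equation}\label{eq:relations}
\one=1,\qquad f\otimes u=fu,\qquad u\otimes v-v\otimes u=[u,v]
\end{equation}
for $f\in\cO_X$ and $u,v\in\cE$. Let $\cU_{(0)}$ be the image of
$\cO_X$, let $\cU_{(k)}$ be the image of $\cE^{\otimes k}$ for $k\ge1$,
and put $\cU_{(-1)}=0$. By \eqref{eq:relations} this is an increasing,
exhaustive and multiplicative filtration, $\cU_{(0)}$ is commutative,
and $[\cU_{(1)},\cU_{(i)}]\subseteq\cU_{(i)}$ for $i=0,1$. Since
$\Gr\cU$ is generated in degrees $0$ and $1$, it is commutative, and we
obtain a surjection of graded algebras
\[
\sigma:\Sym^\bullet_{\cO_X}\cL\longrightarrow\Gr\cU .
\]

\begin{proposition}\label{prop:pbw}
The map $\sigma$ is an isomorphism.
\end{proposition}

\begin{proof}
We check injectivity on the stalk at $x$, in the notation of Section
\ref{sec:action}. The algebra $\cU_x$ is generated by $E$ subject to
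\eqref{eq:relations}. The map $\rho|_E$ is $R$-linear, sends $\one$ to
$\id$, and preserves brackets by Lemma \ref{lem:action}(1). It
therefore makes $B$ a $\cU_x$-module.

For a multi-index $I$ write $e^I=e_1^{I_1}\cdots e_n^{I_n}\in\cU_x$.
If $|I|=|J|=k$, then Lemma \ref{lem:action}(2) gives
\[
\cU_{(k-1),x}\cdot y^J\subseteq\fm,\qquad
e^I\cdot y^J\equiv\partial^Iy^J=J!\,\delta_{IJ}\pmod{\fm}.
\]
An element of degree $k$ in $\ker\sigma_x$ is given by coefficients
$f_I\in R$ with $\sum_{|I|=k}f_Ie^I\in\cU_{(k-1),x}$. Applying this sum
to $y^J$ and reducing modulo $\fm$, we find $J!\,f_J=0$. Hence all the
$f_J$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a Lie algebroid structure $\cL$ on $\cG$. We claim that
$(\Lambda,\Xi)\mapsto\Lambda_{(1)}$ and
$\cE\mapsto(\cU(\cE),\sigma^{-1})$ are inverse bijections between
isomorphism classes of pairs inducing $\cL$ and isomorphism classes of
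extensions of $\cL$. Both constructions respect isomorphisms.

Start from $\cE$. By Proposition \ref{prop:pbw},
$(\cU(\cE),\sigma^{-1})$ is a pair. The map $\cE\to\cU_{(1)}$ is
$\cO_X$-linear and preserves brackets, and on the subsheaf $\cO_X$ and
the quotient $\cL$ it induces $\sigma$. So this pair induces $\cL$, and
its extension is isomorphic to $\cE$.

Start from $(\Lambda,\Xi)$. The relations \eqref{eq:relations} hold in
$\Lambda$, so the inclusion of $\Lambda_{(1)}$ extends to a morphism of
filtered algebras $\psi:\cU(\Lambda_{(1)})\to\Lambda$. The algebra map
$\Xi\circ\Gr\psi\circ\sigma$ is the identity in degrees $0$ and $1$,
hence in all degrees. Thus $\Xi\circ\Gr\psi=\sigma^{-1}$. In particular
$\Gr\psi$ is bijective, and since the filtrations are exhaustive and
start in degree $0$, $\psi$ is an isomorphism of pairs. This proves the
claim.

By Proposition \ref{prop:ext} and Lemma \ref{lem:hodge}, the extensions
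of $\cL$ are classified by $F^1H^2(\cL,\C)$. Letting $\cL$ vary
completes the proof.
\end{proof}

\begin{remark}
Compactness and the K\"ahler condition entered only through (B). On an
arbitrary complex manifold the same proof classifies the pairs by $\cL$
and a class in $\bH^2(\Omega^{\ge1}_\cL)$.
\end{remark}

\subsection{Example: the tangent Lie algebroid}

Take $\cL=\cT_X$, with local coordinates $x_1,\dots,x_n$, and let $e_i$
lift $\partial/\partial x_i$. The functions $Q_{ij}=[e_i,e_j]$ are the
components of a closed $2$-form. Summing the series for $\theta_i$
gives
\[
\rho(e_i)=\frac{\partial}{\partial x_i}+\frac{\partial}{\partial y_i}
-\sum_jy_j\int_0^1(1-t)\,Q_{ij}(x-ty)\,dt,
\]
with the integrand expanded in powers of $y$. The last term is the
radial primitive of $Q$ centred at $x-y$. In this case, then, the
construction of Section \ref{sec:action} reduces to the homotopy
formula of the Poincar\'e lemma.

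\end{document}
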